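# Langevin formulation for single-file diffusion beyond harmonization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the first three low-frequency terms of the exact memory kernel of a tagged particle in a single file. The particles have inertia, any positive friction, a hard core and a nearest-neighbor potential that need not be weak or convex. The fractional term is followed by a renormalized friction, fixed by the skewness of the gaps, and by a logarithmic term, fixed by the Schwarzian derivative of the equation of state. The remainder is bounded rigorously, and pointwise long-time expansions of the mean square displacement and the velocity autocorrelation follow. For point particles we also enclose the kernel between two elementary functions at every friction.

## I. Introduction

Harris showed in 1965 that a Brownian particle which cannot pass its neighbors moves subdiffusively [1]. This single-file (SF) behavior has since been observed in zeolites and in colloidal channels [2]. At long times the mean square displacement (MSD) of a tagged particle is

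$$
\delta x^2(t)\simeq 2\sigma^2\sqrt{\frac{t}{\pi\tau_d}},\qquad \tau_d=\frac{\sigma^2}{D}. \tag{1}
$$

Here $D=k_BT/\gamma$ is the free diffusivity and $\sigma^2$ is the variance of a gap. For point particles at density $\rho$ one has $\sigma=1/\rho$.

Taloni and Lomholt [3] described the tagged point particle by the generalized Langevin equation (GLE)

$$
\dot v(t)=-\int_0^t\tilde\gamma(t-t')\,v(t')\,dt'+\tilde\xi(t), \tag{2}
$$

with a phenomenological kernel whose Laplace transform is

$$
\tilde\gamma_{\rm TL}(s)=\gamma\left[\frac{2}{\sqrt{s\tau_d}}+1\right]. \tag{3}
$$

They found good agreement with simulations when $\tau_b=1/\gamma\ll\tau_d$, and left the case $\tau_b>\tau_d$ open. Lizana *et al.* [4] obtained the first term of (3) for general interactions by *harmonization*, which replaces the file by a chain of springs of stiffness $\kappa=k_BT/\sigma^2$. Kollmann's theory [5] and macroscopic fluctuation theory [6] likewise treat general interactions at leading order.

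Less is known beyond that order. For point particles the distribution of the displacement is available exactly [7,8], through a relabeling that fails once a potential is added. Ooshida *et al.* [9] found a negative constant correction to (1) within an approximate mode-coupling closure. The effective field theory of diffusion [10] predicts corrections of relative order $t^{-1/2}$ and $t^{-1}\ln t$ to density correlations, starting from a hydrodynamic action.

In this paper we prove, from the microscopic dynamics, that the exact kernel satisfies

$$
\boxed{\;\frac{\tilde\gamma(s)}{\gamma}=\frac{2}{\sqrt{s\tau_d}}+\frac{\pi-2}{4\pi}\,\alpha^2+\frac{\beta^2}{24\sqrt3\,\pi}\sqrt{s\tau_d}\,\ln\frac1{s\tau_d}+O(|s|^{1/2})\;} \tag{4}
$$

as $s\to0$, for every value of $\tau_b/\tau_d$. Here $\alpha$ is the skewness of a gap, $\kappa_4$ is its excess kurtosis, and $\beta=\kappa_4-\tfrac32\alpha^2$. The expansion also holds for imaginary $s$, that is, at real frequencies. To our knowledge neither correction has been established before for a file with general interactions.

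In Sec. II we bound the resolvent of the dynamics and compute the mobility. In Sec. III we deduce (4), pass to the time domain, and treat weak friction.

## II. Resolvent approach

We consider $N$ rods of unit mass and length $b\ge0$ on a ring, with gaps $r_i=x_{i+1}-x_i-b$. They obey

$$
\dot x_i=v_i,\qquad \dot v_i=V'(r_i)-V'(r_{i-1})-\gamma v_i+\xi_i, \tag{5}
$$

with Gaussian noise, $\langle\xi_i(t)\xi_j(t')\rangle=2\gamma k_BT\delta_{ij}\delta(t-t')$. Neighbors exchange velocities when $r_i=0$. We assume that $\gamma>0$ and that $V$, $V'$ and $V''$ are continuous and bounded on $[0,\infty)$. The model of Ref. [3] has $V=0$ and $b=0$.

The file is in equilibrium at pressure $P>0$. The velocities are Maxwellian, and the gaps are independent with density $\nu(r)\propto e^{-[V(r)+Pr]/k_BT}$ and mean $\bar r$. The length of the ring is random and conserved. Differentiating $\bar r$ with respect to $P$ expresses our parameters through the equation of state $P(\bar r)$:

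$$
\sigma^2=-\frac{k_BT}{P'},\qquad \alpha=-\sigma\frac{P''}{P'},\qquad \beta=-\sigma^2\left[\frac{P'''}{P'}-\frac32\Big(\frac{P''}{P'}\Big)^2\right]. \tag{6}
$$

The bracket is the Schwarzian derivative of $P$.

In this section we take units with $k_BT=\sigma=1$ and write

$$
u_i=r_i-\bar r,\qquad z=s+\gamma,\qquad \lambda=sz,\qquad \epsilon=|\lambda|.
$$

We set $\|f\|^2=\langle|f|^2\rangle$, summed over all indices for vectors and arrays. The constants implied by $\lesssim$ and $O(\cdot)$ depend only on $V$, $P$ and $\gamma$.

Let $L$ be the generator of (5) and $R_s=(s-L)^{-1}$. The velocity autocorrelation function (VAF) and the mobility are

$$
C_N(t)=\langle v_0(t)v_0(0)\rangle,\qquad \mu_N(s)=\int_0^\infty e^{-st}C_N(t)\,dt=\langle v_0R_sv_0\rangle. \tag{7}
$$

The functions $C_N$ are equicontinuous. Indeed, $v_0$ is approximated in norm by $v_0\varphi(r_{-1})\varphi(r_0)$, with $\varphi$ a smooth cutoff vanishing near contact, and the image of this function under $L$ is bounded in norm uniformly in $N$. We denote by $C$ and $\mu$ the limits along any convergent subsequence $N\to\infty$. All our results hold for every such limit.

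**Basic identities.** Put $\partial_i=\partial/\partial r_i$ and $\nabla_i=\partial/\partial x_i=\partial_{i-1}-\partial_i$. We call a vector field $J(r)$ *tangent* if $J$ and $\nabla J$ are square integrable and $J_{i+1}=J_i$ at $r_i=0$. Integration by parts then produces no boundary term, so $\langle J\cdot\nabla h\rangle=\langle h\nabla^*J\rangle$ with

$$
\nabla^*J=\sum_i\big[V'(r_i)+P-\partial_i\big](J_{i+1}-J_i).
$$

We have $L=A+\gamma S$, where $A$ is the antisymmetric Liouville operator and $S=\sum_i(\partial_{v_i}^2-v_i\partial_{v_i})$. For a function $h(r)$ and a tangent field $J$,

$$
Ah=v\cdot\nabla h,\qquad A(J\cdot v)=Q_J-\nabla^*J,\qquad Q_J=\sum_{ij}(v_iv_j-\delta_{ij})\nabla_jJ_i, \tag{8}
$$

and $\|Q_J\|^2\le2\|\nabla J\|^2$.

Collisions cause no difficulty with domains. At fixed ring length, reflections in the walls $r_i=0$ unfold (5) into a Langevin motion with a bounded periodic force. The functions $h$ and $J\cdot v$ unfold without jumps, so they lie in the domains of $L$ and its adjoint. Elliptic regularity for the unfolded problem also shows that $\nabla\phi$ is tangent for $\phi$ in the domain of the Neumann operator $\mathcal H=\nabla^*\nabla$.

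Let $g=R_sf$. Write $g_n$ for its component of Hermite degree $n$ in the velocities, and $g^\perp=g-g_0$. Testing $(s-L)g=f$ against $\bar g$, $h$ and $J\cdot v$ gives

$$
\mathrm{Re}\,s\,\|g\|^2+\gamma\sum_n n\|g_n\|^2=\mathrm{Re}\langle\bar gf\rangle, \tag{9}
$$

$$
\langle(sh+v\cdot\nabla h)\,g\rangle=\langle hf\rangle, \tag{10}
$$

$$
\langle(zJ\cdot v-\nabla^*J+Q_J)\,g\rangle=\langle J\cdot v\,f\rangle. \tag{11}
$$

Since the walls are flat, two integrations by parts give Bochner's identity for tangent fields:

$$
\|\nabla^*J\|^2=\sum_{ij}\langle\nabla_i\bar J_j\,\nabla_jJ_i\rangle+\sum_i\langle V''(r_i)|J_{i+1}-J_i|^2\rangle. \tag{12}
$$

**A resolvent bound uniform in $N$.** Let $W$ act as $[(\epsilon+\mathcal H)/(1+\epsilon+\mathcal H)]^{1/2}$ on $g_0$ and as the identity on $g^\perp$. We claim that for some $c_0>0$ the resolvent is analytic in

$$
\mathcal D=\{s:\ \mathrm{Re}\,s>-c_0\min(1,|s|)\},
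$$

and that

$$
\|WR_sW\|\lesssim1\qquad(s\in\mathcal D). \tag{13}
$$

The argument adapts the hypocoercivity method of Ref. [11]. An unweighted bound for smooth potentials is given in Ref. [12].

Take $\mathrm{Re}\,s>0$ and $\|W^{-1}f\|=1$. By (9), $\gamma\|g^\perp\|^2\le\|Wg\|$. Split $g_0=g_<+g_>$ according to whether $\mathcal H\le\epsilon$ or $\mathcal H>\epsilon$. Equation (10) with $h=\bar g_<$ gives

$$
|s|\,\|g_<\|^2\le\epsilon^{1/2}\|g_<\|\,\|g^\perp\|+\|Wg_<\|.
$$

On this subspace $W^2$ lies between $\epsilon/(1+\epsilon)$ and twice that value. Since $\epsilon=|s||z|$ and $|z|^2\lesssim1+\epsilon$, we obtain $\|Wg_<\|\lesssim1+\|g^\perp\|$.

Next take $J=\nabla(1+\epsilon+\mathcal H)^{-1}\bar g_>$. The spectral theorem gives

$$
\langle g\nabla^*J\rangle\ge\tfrac12\|Wg_>\|^2,\qquad \|\nabla^*J\|\le\|Wg_>\|,\qquad \sqrt{1+\epsilon}\,\|J\|\le\|Wg_>\|.
$$

The matrix $\nabla J$ is symmetric, so (12) gives $\|Q_J\|\lesssim\|Wg_>\|$. Equation (11) then yields $\|Wg_>\|\lesssim1+\|g^\perp\|$.

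Altogether $\|Wg\|\lesssim1+\|Wg\|^{1/2}$, which proves (13) for $\mathrm{Re}\,s>0$. Because $\|W^{-2}\|\le1+1/\epsilon$, the Neumann series for $WR_{s'}W$ about $s$ converges when $|s'-s|$ is a small multiple of $\min(1,|s|)$. The weights at $s$ and $s'$ are then comparable, so (13) extends to $\mathcal D$.

For the rest of this section $s\in\mathcal D$ is small, with $\epsilon\le1$ and $|\arg\lambda|\le3\pi/4$. At each such $s$ we take $N$ large enough that sums over wave numbers may be replaced by integrals.

**Reduction to a static problem.** For functions of the gaps define

$$
\mathcal E(h,g)=\lambda\langle hg\rangle+\langle\nabla h\cdot\nabla g\rangle,\qquad \mathcal U(h)=1+2\langle\nabla_0h\rangle+\mathcal E(h,h).
$$

Put $Y_i=\delta_{i0}+\nabla_ih$ and $\psi_i=Y_{i+1}-Y_i$. The *residual* of $h$ is half the first variation of $\mathcal U$:

$$
\mathcal R_h(g)=\langle\nabla_0g\rangle+\mathcal E(h,g)=\lambda\langle hg\rangle+\sum_i\langle\psi_i\,\partial_ig\rangle. \tag{14}
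$$

Call a smooth function $g(r)$ *normalized* if $\epsilon\|g\|^2+\|\nabla g\|^2\le1$. We show that every polynomial $h$ of degree at most three satisfies

$$
|z\mu_N-\mathcal U(h)|\lesssim\epsilon^2\|h\|^2+\|\psi\|^2+\sup_{g\ \rm normalized}|\mathcal R_h(g)|^2. \tag{15}
$$

The field $Y$ is not tangent, so we correct it locally. Let $\ell_i=r_{i+1}+r_{i+2}+r_{i+3}$. Set $\chi^i_k=r_k/\ell_i$ for $k=i+1,i+2,i+3$, and $\chi^i_k=0$ otherwise. Let $E^i$ be the bounded field, supported on these three particles, with increments $E^i_{k+1}-E^i_k=\chi^i_k-\delta_{ik}$. Then

$$
E^i\cdot\nabla=\sum_k\chi^i_k\partial_k-\partial_i. \tag{16}
$$

Put $E=\sum_i\psi_iE^i$ and $zJ=Y+E$. The $k$th increment of $zJ$ is $\sum_i\chi^i_k\psi_i$, which vanishes at $r_k=0$.

To bound $\nabla J$, note that $|\nabla E^i|\lesssim1/\ell_i$, which is square integrable in three variables. Each $\psi_i$ is a polynomial of degree at most two in independent variables, so

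$$
\|\psi_i/\ell_i\|^2+\sum_j\|\partial_j\psi_i\|^2\lesssim\|\psi_i\|^2.
$$

Summation by parts gives $\|\nabla Y\|^2=\sum_{ij}\langle\partial_i\bar\psi_j\,\partial_j\psi_i\rangle$. Hence $J$ is tangent, and with (12),

$$
\|E\|+\|\nabla J\|+\|\nabla^*J\|\lesssim\|\psi\|.
$$

Now define

$$
F=(s-L)(h+J\cdot v)-v_0=sh+\nabla^*J+E\cdot v-Q_J.
$$

The operator $L$ is symmetric for the pairing $[f,g]=\langle f(r,-v)g(r,v)\rangle$, and $\mu_N=-[v_0,R_sv_0]$. Expanding $[F,R_sF]$ therefore gives the identity

$$
z\mu_N=\mathcal U(h)-\langle E\cdot E\rangle-z[F,R_sF].
$$

By (13), the last term is $\lesssim\|F\|^2+\|(\epsilon+\mathcal H)^{-1/2}F_0\|^2$, where $F_0=sh+\nabla^*J$. Since $z\langle F_0g\rangle=\mathcal R_h(g)+\langle E\cdot\nabla g\rangle$, the estimate (15) follows.

**Expansion of local observables.** We must estimate the residual against an arbitrary normalized $g$. As in the theory of lattice gases [13], we order local functions by the number of conserved modes to which they couple. The hard core is handled by the operators

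$$
(M_kg)(r)=P\int_0^\infty e^{-Pa}g(\dots,r_k+a,\dots)\,da,\qquad d_k=P(M_k-1)=M_k\partial_k.
$$

They commute with each other. They are bounded, because a shift by $a$ has norm $\lesssim e^{Pa/2}$. They also satisfy

$$
d_{k-1}-d_k=M_{k-1}M_k\nabla_k. \tag{17}
$$

We use two further facts.

*(a) Division.* In one variable, $g=Mg-dg/P$ and $\partial Mg=dg$. The density $\nu$ is a bounded perturbation of an exponential, so it obeys a Poincaré inequality, and $\mathrm{Var}\,g\lesssim\|dg\|^2$. By tensorization and duality, any square-integrable function $f$ of a finite set $I$ of gaps can be written as

$$
f=\langle f\rangle+\sum_{k\in I}d_k^*f^k,
$$

where the $f^k$ are square-integrable functions of the same gaps.

*(b) Near orthogonality.* A function $d_k^*f$ has zero average over $r_k$. Consider a family $\{F\}$ bounded in norm. Suppose each member depends on boundedly many gaps, and has zero average over each of certain gaps that determine it up to bounded multiplicity. Then each member is orthogonal to all but boundedly many others, so $\sum_F|\langle Fg\rangle|^2\lesssim\|g\|^2$.

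Define the symmetric arrays $g^{(m)}_{i_1\dots i_m}=\langle d_{i_1}\cdots d_{i_m}g\rangle$. Let $\mathsf D_a$ be the lattice difference in the $a$th index, so that $(\mathsf D_1Z)_{ij}=Z_{i-1,j}-Z_{ij}$. For fixed $m$, Eq. (17) and fact (b) give

$$
\epsilon\|g^{(m)}\|^2+\sum_a\|\mathsf D_ag^{(m)}\|^2\lesssim1. \tag{18}
$$

A *contraction* is an array in $n<m$ indices obtained by repeating indices of $g^{(m)}$, such as $g^{(3)}_{iij}$. Write $\omega_p=2-2\cos p$ and $\Omega_{\mathbf p}=\epsilon+\sum_a\omega_{p_a}$, and let $\int_{\mathbf p}$ denote the average over $[-\pi,\pi]^n$. Every contraction $X$ satisfies

$$
\Big|\sum_{\mathbf i}Z_{\mathbf i}X_{\mathbf i}\Big|\lesssim\|Z\|_*,\qquad \|Z\|_*^2=\int_{\mathbf p}|\hat Z(\mathbf p)|^2\,\Omega_{\mathbf p}^{-1/2}. \tag{19}
$$

To see this, apply the Cauchy–Schwarz inequality and (18) in $m$-dimensional Fourier space. At least one wave number $q$ is free, and $\int_q(\Omega_{\mathbf p}+\omega_q)^{-1}\lesssim\Omega_{\mathbf p}^{-1/2}$. Note that $\|Z\|\lesssim\|Z\|_*\le\epsilon^{-1/4}\|Z\|$.

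Now fix a square-integrable function $f$ of $r_{-l},\dots,r_l$, with translates $f_i$, and let $n\le3$. For indices at mutual distances greater than $l+3$, we claim that

$$
\langle f_{i_1}u_{i_2}\cdots u_{i_n}\partial_{i_1}g\rangle=\sum_{\mathbf m}w_{\mathbf m}\langle d_{i_1}^{m_1}\cdots d_{i_n}^{m_n}g\rangle+e_{\mathbf i},\qquad \|e\|\lesssim1. \tag{20}
$$

The sum runs over $m_a\ge1$ with $\sum_am_a\le n+2$. The coefficients are determined by

$$
y_1\langle f\rangle_{y_1}\prod_{a\ge2}\langle u\rangle_{y_a}=\sum_{\mathbf m}w_{\mathbf m}\prod_a\Big(\frac{Py_a}{P-y_a}\Big)^{m_a}+O(|y|^{n+3}), \tag{21}
$$

where $\langle\cdot\rangle_y$ is the average at pressure $P-y$. In particular $w_{1\dots1}=\langle f\rangle$, and all the other terms of the sum in (20) are contractions.

To prove the claim, first replace $\partial_{i_1}$ by $\sum_k\chi_k^{i_1+l}\partial_k$. By (16), the difference involves only $\nabla_kg$ with $k$ near $i_1$. By (b), applied at fixed $i_1$, it can be put into $e$. Integration by parts turns the new derivative into multiplication by a centered, square-integrable function of three gaps. Thus $g$ is paired with a product of $n$ centered functions on disjoint clusters of gaps.

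Apply (a) once in each cluster, and then three more times to the remaining product. The terms with constant coefficients are entries of $g^{(m)}$, $n\le m\le n+2$, with at least one index in each cluster. Moving these indices to $i_1,\dots,i_n$ makes an error that is bounded in $\ell^2$ by (18).

Each remainder is one value of an array

$$
\Xi_{\mathbf i}(j_1,j_2,j_3)=\langle F_{\mathbf i}\,d_{j_1}d_{j_2}d_{j_3}g\rangle,
$$

where $F_{\mathbf i}$ carries one operator $d^*$ in each cluster. By (17) and (b),

$$
\sum_{\mathbf i}\Big(\epsilon\|\Xi_{\mathbf i}\|^2+\sum_{a=1}^3\|\mathsf D_a\Xi_{\mathbf i}\|^2\Big)\lesssim1.
$$

In three dimensions $\int_{\mathbf p}\Omega_{\mathbf p}^{-1}\lesssim1$, so $\sum_{\mathbf i}\max|\Xi_{\mathbf i}|^2\lesssim1$. This proves (20).

Finally, apply the same algebra to $g\propto\exp\sum_ky_kr_k$, with $y_k$ small and constant on each cluster. The gradient errors vanish and $d_kg=Py_kg/(P-y_k)$, which gives (21).

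**The trial function.** Let $\Delta_a$ be the lattice Laplacian in the $a$th index, and $\Delta=\sum_a\Delta_a$. We choose $h=h_1+h_2+h_3$, with

$$
h_1=\sum_ia_iu_i,\qquad h_2=\frac12\sum_{ij}G_{ij}\,{:}u_iu_j{:},\qquad h_3=\frac16\sum_{ijk}K_{ijk}\,{:}u_iu_ju_k{:}\,.
$$

The colons replace $u_i^2$ by $u_i^2-1$ and $u_i^3$ by $u_i^3-3u_i-\alpha$. The coefficients solve

$$
\begin{aligned}
(\lambda-\Delta)a_i&=\delta_{i0}-\delta_{i,-1}, & c_i&=-\lambda a_i,\\
(\lambda-\Delta)G_{ij}&=\alpha c_i\delta_{ij}, & (\lambda-\Delta)K_{ijk}&=\beta c_i\delta_{ij}\delta_{ik}.
\end{aligned} \tag{22}
$$

Put $B_{ij}=-\Delta_1G_{ij}-\frac\alpha2c_i\delta_{ij}$. Then $B_{ij}+B_{ji}=-\lambda G_{ij}$, and

$$
\psi_i=c_i\Big(1+\frac\alpha2u_i\Big)+\sum_jB_{ij}u_j-\frac12\sum_{jk}\Delta_1K_{ijk}\,{:}u_ju_k{:}\,. \tag{23}
$$

In Fourier space let $k=\sum_ap_a$ be the total wave number. Then $\Omega_{\mathbf p}$ is comparable to $\Omega_k+\sum_{a<n}\omega_{p_a}$, and

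$$
|\hat c|^2\lesssim\frac{\epsilon^2}{\Omega_k},\qquad |\hat G|,|\hat K|\lesssim\frac{|\hat c(k)|}{\Omega_{\mathbf p}},\qquad |\hat B|\lesssim|\hat c(k)|\sqrt{\frac{\Omega_k}{\Omega_{\mathbf p}}}. \tag{24}
$$

The last bound follows from $|\sqrt{\omega_{p_1}}-\sqrt{\omega_{p_2}}|\le\sqrt{\omega_k}$ and

$$
\hat B=\frac\alpha2\,\hat c(k)\,\frac{\omega_{p_1}-\omega_{p_2}-\lambda}{\lambda+\omega_{p_1}+\omega_{p_2}}.
$$

Integrating over the relative wave numbers gives

$$
\epsilon\|a\|+\epsilon\|G\|+\epsilon^{1/2}\|K\|+\|B\|_*+\|\Delta_1K\|_*\lesssim\|c\|\lesssim\epsilon^{3/4}. \tag{25}
$$

The first two terms on the right of (15) are therefore $O(\epsilon^{3/2})$.

We also need bounds near the diagonals. Fixing the difference of two indices amounts to integrating over one relative wave number, and $\int_q(\Omega+\omega_q)^{-1/2}\lesssim1+|\ln\Omega|$. Since this logarithm is square integrable, for fixed $l$ we get

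$$
\sum_i|G_{ii}|^2\lesssim\epsilon^{1/2},\qquad \sum_i|B_{i,i+l}|^2\lesssim\epsilon^2,\qquad {\sum_{ijk}}'|\mathsf D_1K_{ijk}|^2\lesssim\epsilon^{3/2}. \tag{26}
$$

The prime restricts the sum to triples with two indices within distance four. As $B_{ii}=-\lambda G_{ii}/2$, we also have $\sum_i|B_{ii}|^2\lesssim\epsilon^{5/2}$.

**The residual.** Introduce the Stein kernel [14] of the gap distribution,

$$
1+\theta(r)=\frac1{\nu(r)}\int_r^\infty(r'-\bar r)\,\nu(r')\,dr'.
$$

It grows at most linearly and satisfies $\langle u_ig\rangle=\langle(1+\theta_i)\partial_ig\rangle$. Taking $g=u,u^2,u^3$ gives

$$
\langle\theta\rangle=0,\qquad \langle\theta u\rangle=\alpha/2,\qquad \langle\theta u^2\rangle=\kappa_4/3.
$$

Hence $\vartheta=\theta-\alpha u/2$ is orthogonal to $1$ and $u$, and $\langle\vartheta u^2\rangle=\beta/3$. Inserting the Stein identity into (14) gives, exactly,

$$
\begin{aligned}
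\mathcal R_{h_1}(g)&=-\sum_ic_i\langle\theta_i\partial_ig\rangle,\\
\mathcal R_{h_1+h_2}(g)&=-\sum_ic_i\langle\vartheta_i\partial_ig\rangle-\sum_{i\ne j}B_{ij}\langle\theta_iu_j\partial_ig\rangle+\sum_iB_{ii}\langle u_i\partial_ig-(u_i^2-1)g\rangle.
\end{aligned} \tag{27}
$$

We apply (20) to the three sums in the second line.

In the first sum, (21) gives $w_1=w_2=0$ and $w_3=\beta/6$. The error is $O(\|c\|)$.

In the second sum, $w_{11}=0$ for $|i-j|>3$, so only contractions occur. Summed over all $i,j$, they contribute $O(\|B\|_*)$, as does the error $e$. On each line $j=i+l$ with $|l|\le3$, we must remove these contractions and restore the true terms. By (18), and by (20) with $n=1$ and a centered $f$, both are one-index contractions up to errors bounded in $\ell^2$. By (19) and (26) they cost $O(\epsilon^{-1/4}\epsilon)$.

The same argument bounds the first part of the third sum. Its second part is $O(\epsilon^{5/4}\|g\|)$ by orthogonality. Therefore

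$$
\mathcal R_{h_1+h_2}(g)=-\frac\beta6\sum_ic_i\,g^{(3)}_{iii}+O(\epsilon^{3/4}). \tag{28}
$$

The cubic term cancels this sum. By (25), both $\lambda\langle h_3g\rangle$ and $\lambda\sum Kg^{(3)}$ are $O(\epsilon^{3/4})$. With $X_{ijk}=\langle{:}u_ju_k{:}\,\partial_ig\rangle$ we have

$$
\langle\nabla h_3\cdot\nabla g\rangle=\frac12\sum(\mathsf D_1K)(\mathsf D_1X),\qquad \|\mathsf D_1X\|\lesssim1.
$$

Let $\tilde X$ be the right side of (20) for $n=3$ and $f=1$, with $e$ extended by zero to the excluded triples. It consists of $g^{(3)}$, contractions and $e$, and $\|\mathsf D_1\tilde X\|\lesssim1$ by (18).

The array $\mathsf D_1(X-\tilde X)$ is supported on the primed set of (26). We may therefore replace $X$ by $\tilde X$ at a cost $O(\epsilon^{3/4})$. After summation by parts, the contractions and $e$ contribute $O(\|\Delta_1K\|_*)$. The symmetry of $K$ and $g^{(3)}$ then gives

$$
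\mathcal E(h_3,g)=\frac16\sum g^{(3)}(\lambda-\Delta)K+O(\epsilon^{3/4})=\frac\beta6\sum_ic_i\,g^{(3)}_{iii}+O(\epsilon^{3/4}).
$$

Adding (28), we find $\mathcal R_h(g)=O(\epsilon^{3/4})$. By (15),

$$
z\mu_N=\mathcal U(h)+O(\epsilon^{3/2}). \tag{29}
$$

**The mobility.** We evaluate $\mathcal U$ step by step, using $\mathcal U(h+h')=\mathcal U(h)+2\mathcal R_h(h')+\mathcal E(h',h')$. The linear part gives the harmonic chain:

$$
\mathcal U(h_1)=\int_k\frac{\lambda}{\lambda+\omega_k}=\sqrt{\frac\lambda{\lambda+4}}.
$$

Equations (22) and (27) give

$$
\mathcal R_{h_1}(h_2)=-\frac\alpha2\sum c_iG_{ii},\qquad \mathcal E(h_2,h_2)=\frac\alpha2\sum c_iG_{ii}+\frac{\lambda\kappa_4}4\sum G_{ii}^2.
$$

The last sum contributes $O(\epsilon^{3/2})$ by (26). Using (25) and (26) to discard the other diagonal corrections, we also get

$$
\begin{aligned}
\mathcal R_{h_1+h_2}(h_3)&=-\frac\beta6\sum c_iK_{iii}-\frac\alpha2\sum B_{ij}K_{iij}+O(\epsilon^{3/2}),\\
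\mathcal E(h_3,h_3)&=\frac\beta6\sum c_iK_{iii}+O(\epsilon^{3/2}).
\end{aligned}
$$

By (24), $|\sum B_{ij}K_{iij}|\lesssim\int_{\mathbf p}|\hat c|^2\Omega_k^{1/2}/\Omega_{\mathbf p}\lesssim\epsilon^{3/2}$. Hence

$$
\mathcal U(h)=\sqrt{\frac\lambda{\lambda+4}}-\int_k\frac{\lambda^2\omega_k}{(\lambda+\omega_k)^2}\left[\frac{\alpha^2}2I_2(k)+\frac{\beta^2}6I_3(k)\right]+O(\epsilon^{3/2}), \tag{30}
$$

where

$$
I_2=\int_p\frac1{\lambda+\omega_p+\omega_{k-p}}=\frac1{\sqrt{\lambda^2+8\lambda+4\omega_k}},
$$

$$
I_3=\int_{p,q}\frac1{\lambda+\omega_p+\omega_q+\omega_{k-p-q}}=-\frac{\ln(\lambda+k^2/3)}{4\sqrt3\,\pi}+O(1).
$$

The last estimate follows by expanding the denominator to second order about $p=q=k/3$.

In the $I_2$ term, passing to the continuum makes an error $O(\epsilon^2|\ln\epsilon|)$. After the scaling $k=\sqrt\lambda\,x$, the substitution $y=x/\sqrt{2+x^2}$ gives

$$
\int_{-\infty}^\infty\frac{x^2\,dx}{(1+x^2)^2\sqrt{2+x^2}}=\int_{-1}^1\frac{2y^2\,dy}{(1+y^2)^2}=\frac{\pi-2}2.
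$$

Complex $\lambda$ follows by analytic continuation. In the $I_3$ term, replacing the logarithm by $\ln\lambda$ costs $O(\epsilon^{3/2})$, and $\int_k\lambda^2\omega_k/(\lambda+\omega_k)^2=\frac14\lambda^{3/2}+O(\epsilon^{5/2})$.

Letting $N\to\infty$, with Vitali's theorem to continue $\mu$ to $\mathcal D$, we obtain

$$
z\mu(s)=\frac{\lambda^{1/2}}2-\frac{\pi-2}{16\pi}\alpha^2\lambda-\frac{\beta^2}{96\sqrt3\,\pi}\lambda^{3/2}\ln\frac1\lambda+O(|\lambda|^{3/2}), \tag{31}
$$

uniformly for small $s\in\mathcal D$.

## III. Exact Langevin description

We now restore physical units, so that $C(s)=k_BT\mu(s)$ and $\lambda=s\tau_d(1+s\tau_b)$. We derive three consequences of Sec. II:

*i)* the low-frequency kernel of the exact GLE;

*ii)* the long-time MSD and VAF;

*iii)* bounds on the kernel that are uniform in the friction.

**The kernel.** Following Mori and Kubo [15], define $\tilde\gamma(s)=1/\mu(s)-s$, and let (2) define the noise. Thus $\tilde\xi(s)=v(s)/\mu(s)-v(0)$. Stationarity gives $\langle v(s)v(s')\rangle=k_BT[\mu(s)+\mu(s')]/(s+s')$, and therefore

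$$
\langle\tilde\xi(s)v(0)\rangle=0,\qquad \langle\tilde\xi(s)\tilde\xi(s')\rangle=k_BT\,\frac{\tilde\gamma(s)+\tilde\gamma(s')}{s+s'}.
$$

This is the fluctuation-dissipation relation in Laplace form. The noise need not be Gaussian. Taking the reciprocal of (31) proves (4).

The friction that accompanies the fractional term at low frequency is thus

$$
\gamma_{\rm eff}=\frac{\pi-2}{4\pi}\,\alpha^2\gamma. \tag{32}
$$

It is absent for a harmonic chain. For hard rods or points the gaps are exponential, so $\alpha=2$, $\kappa_4=6$ and $\beta=0$. In that case the logarithm drops out and $\gamma_{\rm eff}=(1-2/\pi)\gamma$, where (3) has $\gamma$.

**Long times.** Invert the Laplace transform on a contour inside $\mathcal D$ made of three parts:

- the arc $|s|=1/t$;
- two rays $\arg s=\pm(\pi/2+\delta)$, with $\delta>0$ small, running up to a small fixed radius;
- two vertical half-lines starting from the ends of the rays.

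The transform of the MSD is $2k_BT\mu/s^2$. By (13), $\mu$ is bounded on the half-lines, so they contribute an exponentially small term.

For the VAF we invert $-k_BT\mu_N'$, the transform of $tC_N(t)$. In the units of Sec. II, the symmetry of $L$ under velocity reversal, the resolvent identity and (13) give

$$
|\mu_N'(s)|\le\|R_sv_0\|^2\lesssim\|R_{1+i\,\mathrm{Im}\,s}\,v_0\|^2
$$

between the half-lines and the line $\mathrm{Re}\,s=1$. The right side tends to zero at infinity, which justifies the deformation of the contour. By Plancherel's theorem its integral is bounded uniformly in $N$. The half-lines again contribute an exponentially small term, and we may let $N\to\infty$ on the rest.

On the arc and the rays we use (31), which can be differentiated by Cauchy's estimate. Its remainder contributes $O(t^{-1/2})$ to the MSD and $O(t^{-5/2})$ to the VAF. Hankel's formula maps $s^q$ to $t^{-q-1}/\Gamma(-q)$, and its derivative in $q$ handles the logarithm. With $\bar t=t/\tau_d$ we obtain

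$$
\frac{\delta x^2(t)}{\sigma^2}=2\sqrt{\frac{\bar t}\pi}-\frac{\pi-2}{8\pi}\,\alpha^2-\frac{\beta^2}{48\sqrt3\,\pi^{3/2}}\,\frac{\ln\bar t}{\sqrt{\bar t}}+O(\bar t^{-1/2}), \tag{33}
$$

$$
C(t)=-\frac{\sigma\sqrt D}{4\sqrt\pi\,t^{3/2}}\left[1+\frac{\beta^2}{32\sqrt3\,\pi}\,\frac{\ln\bar t}{\bar t}+O(\bar t^{-1})\right]. \tag{34}
$$

Both expansions hold pointwise in time. Neither correction displayed in (33) can be positive, whatever the potential, and the VAF has no $t^{-2}$ term.

Two comparisons, neither used in the proof, provide checks.

For point particles, let $X$ be the displacement of a free particle. The exact solution [7,8] says that the tagged displacement exceeds $x$ with probability

$$
\mathrm{Prob}\big(n_+-n_-+1_{X<x}\le0\big).
$$

Here $n_\pm$ are Poisson variables of means $\rho\langle(x-X)_\pm\rangle$, independent of each other and of $X$. A formal Edgeworth expansion gives

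$$
\delta x^2\simeq\frac{\langle|X|\rangle}{\rho}-\Big(\frac12-\frac1\pi\Big)\frac1{\rho^2},
$$

in agreement with (33). The kernel (3) gives the constant $-1/(2\rho^2)$ instead.

Second, the long-wavelength forms of $\alpha^2I_2/2$ and, when $\alpha=0$, of $\beta^2I_3/6$ reproduce the one-loop and two-loop corrections of Ref. [10]. For $\alpha\ne0$, Eq. (30) shows that the nonlinearities enter the tagged-particle logarithm only through the Schwarzian derivative (6).

The next order is no longer fixed by thermodynamics. For point particles the MSD depends on time only through $\langle X^2\rangle=2D[t-\tau_b(1-e^{-t/\tau_b})]$ [8]. Inertia therefore changes (33) at order $\bar t^{-1/2}$, which is the order of our remainder.

**Arbitrary friction.** The remainder in (4) is not uniform as $\gamma\to0$. We complement it with variational bounds of the kind used in Ref. [16]. Take real $s>0$ and $f=v_0$, in the units of Sec. II. Equation (9) gives

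$$
\mu_N\ge s\|g_0\|^2+z\|g_1\|^2+(s+2\gamma)\|g_2\|^2.
$$

Equation (10) gives $\mu_N=\langle(sh+Y\cdot v)g\rangle$. Applying the Cauchy–Schwarz inequality to this relation and to (11) yields, for real $h$ and $J$,

$$
\frac{\langle J_0\rangle^2}{z\|J\|^2+\|\nabla^*J\|^2/s+\|Q_J\|^2/(s+2\gamma)}\le\mu_N\le\frac{\mathcal U(h)}z. \tag{35}
$$

On the right we take $h=h_1$. On the left, for point particles, we take $J_i=\phi(x_i-x_0)$, where $\phi(x)=e^{-q|x|}$ and $|x|$ is the distance along the ring. This field is tangent, with $J_0=1$ and

$$
\nabla^*J=-\sum_{i\ne0}\phi'(x_i-x_0),\qquad Q_J=\sum_{i\ne0}\phi'(x_i-x_0)\,(v_i^2-1-v_iv_0).
$$

Given the length of the ring, the other particles form an independent uniform sample. As $N\to\infty$,

$$
\|J\|^2\to1+\rho/q,\qquad \|\nabla^*J\|^2\to\rho q,\qquad \|Q_J\|^2\to3\rho q.
$$

Optimizing over $q$ and restoring units gives $\tilde\gamma_-\le\tilde\gamma\le\tilde\gamma_+$ for all $s,\gamma>0$, where

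$$
\tilde\gamma_-=\sqrt{z^2+\frac{4\kappa z}s}-s,\qquad \tilde\gamma_+=\gamma+2\sqrt{\kappa z\Big(\frac1s+\frac3{s+2\gamma}\Big)}. \tag{36}
$$

The lower bound is the kernel of the harmonic chain, and it holds for every $V$. The upper bound, for point particles, reduces to (3) when $s\ll\gamma$. In the overdamped regime, harmonization and the kernel of Ref. [3] therefore lie on opposite sides of the exact kernel.

With $y=\sqrt{4\kappa z/s}$ we have

$$
s+\tilde\gamma_+\le z+2y\le\sqrt5\,\sqrt{z^2+y^2}=\sqrt5\,(s+\tilde\gamma_-).
$$

So (36) determines the mobility of the point-particle file within a factor $\sqrt5$ at every friction.

Combining (32) and (36) gives an explicit GLE that remains usable for $\tau_b>\tau_d$, with kernel

$$
\tilde\gamma_*(s)=\frac2\pi\,\tilde\gamma_-(s)+\Big(1-\frac2\pi\Big)\tilde\gamma_+(s). \tag{37}
$$

Both $\tilde\gamma_\pm$ have nonnegative real part for $\mathrm{Re}\,s>0$, so (37) defines an admissible noise covariance. It agrees with (4) up to $O(|s|^{1/2})$. By (36), the ratio of the exact mobility to $1/(s+\tilde\gamma_*)$ lies between $0.64$ and $1.45$ for all $s,\gamma>0$.

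As $\gamma\to0$, the kernel (3) vanishes. The kernel (37) instead keeps a collisional friction, equal to $(4-4/\pi)\rho\sqrt{k_BT}$ at zero frequency. This is within 9% of the exact value $\rho\sqrt{2\pi k_BT}$ for the frictionless gas [17].

## IV. Conclusion

We have derived the Langevin kernel of a tagged SF particle to two orders beyond harmonization, with a controlled remainder. All three terms are fixed by the bare friction and the equation of state. The slope of the equation of state gives the fractional term, its curvature the renormalized friction, and its Schwarzian derivative the logarithm. Inertia first appears at the next order. The bare friction and a pure power-law memory therefore do not simply add, even for point particles.

The proof is restricted to equilibrium files with a hard core and a bounded nearest-neighbor potential, because it uses the independence of the gaps. In the crossover region we have only enclosed the kernel, and only for point particles, so (37) remains an approximation there. Longer-ranged forces and hydrodynamic interactions are left open.

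## References

[1] T. E. Harris, J. Appl. Probab. **2**, 323 (1965).

[2] K. Hahn, J. Kärger, and V. Kukla, Phys. Rev. Lett. **76**, 2762 (1996); Q.-H. Wei, C. Bechinger, and P. Leiderer, Science **287**, 625 (2000).

[3] A. Taloni and M. A. Lomholt, Phys. Rev. E **78**, 051116 (2008).

[4] L. Lizana, T. Ambjörnsson, A. Taloni, E. Barkai, and M. A. Lomholt, Phys. Rev. E **81**, 051118 (2010).

[5] M. Kollmann, Phys. Rev. Lett. **90**, 180602 (2003).

[6] P. L. Krapivsky, K. Mallick, and T. Sadhu, Phys. Rev. Lett. **113**, 078101 (2014); A. Grabsch, D. Venturelli, and O. Bénichou, arXiv:2504.08560.

[7] C. Rödenbeck, J. Kärger, and K. Hahn, Phys. Rev. E **57**, 4382 (1998); C. Hegde, S. Sabhapandit, and A. Dhar, Phys. Rev. Lett. **113**, 120601 (2014).

[8] T. W. Burkhardt, arXiv:1902.00058.

[9] T. Ooshida, S. Goto, T. Matsumoto, A. Nakahara, and M. Otsuki, Phys. Rev. E **88**, 062108 (2013); see also arXiv:1507.05714.

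[10] X. Chen-Lin, L. V. Delacrétaz, and S. A. Hartnoll, arXiv:1811.12540; A. A. Michailidis, D. A. Abanin, and L. V. Delacrétaz, arXiv:2310.10564.

[11] J. Dolbeault, C. Mouhot, and C. Schmeiser, Trans. Amer. Math. Soc. **367**, 3807 (2015); E. Bernard, M. Fathi, A. Levitt, and G. Stoltz, arXiv:2003.00726.

[12] L. Sun, arXiv:2611.25961.

[13] S. Sethuraman and L. Xu, Ann. Probab. **24**, 1842 (1996); P. Gonçalves and M. Jara, Arch. Ration. Mech. Anal. **212**, 597 (2014).

[14] C. Stein, *Approximate Computation of Expectations* (Institute of Mathematical Statistics, Hayward, 1986).

[15] H. Mori, Prog. Theor. Phys. **33**, 423 (1965); R. Kubo, Rep. Prog. Phys. **29**, 255 (1966).

[16] C. Landim, J. Quastel, M. Salmhofer, and H.-T. Yau, Commun. Math. Phys. **244**, 455 (2004).

[17] D. W. Jepsen, J. Math. Phys. **6**, 405 (1965).
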